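\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}\ }

\title{Holomorphic tubular neighbourhoods\\ in hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact K\"ahler holomorphically symplectic manifold,
and $X\subset M$ a projective submanifold with a holomorphic tubular
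neighbourhood. We prove that $-K_X$ is pseudoeffective, and that $TX$
is almost nef when $X$ is Lagrangian. For hyperk\"ahler $M$, we use
this to solve the tubular neighbourhood problem for Lagrangian
submanifolds which are not uniruled. Such a submanifold has a
holomorphic tubular neighbourhood exactly when it is an \'etale
quotient of a torus and a fiber of an isotrivial Lagrangian fibration.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The tubular neighbourhood problem}

Let $X$ be a compact connected complex submanifold of a complex
manifold $M$, with normal bundle $N$. A {\bf tubular neighbourhood}
of $X$ is a biholomorphism from a neighbourhood of the zero section
of $N$ onto a neighbourhood of $X$ in $M$, equal to the identity on
$X$. Deciding when one exists is a classical problem.

Grauert \cite{Gr} gave a cohomological criterion for negative normal
bundles. Arnold \cite{Ar} treated elliptic curves in surfaces whose
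normal bundle is flat and Diophantine. One can also fix the ambient
manifold and ask for all submanifolds with a tubular neighbourhood.
In a projective space these are the linear subspaces, by the work of
Van de Ven \cite{VdV} and Morrow--Rossi \cite{MR}. There the
splitting of the normal exact sequence is already decisive. See
\cite{Ja} for this splitting condition in other ambient manifolds.

We consider the problem when $M$ is {\bf hyperk\"ahler}, meaning that
$M$ is compact, K\"ahler and simply connected, and that $H^{2,0}(M)$
is spanned by a symplectic form $\Omega$. Splitting is now a much
weaker condition. It holds for the fixed locus of any involution,
and such loci can be of general type.

The case of Lagrangian $X$ is of particular interest. Here $\Omega$
identifies $N$ with $T^*X$, and we call a tubular neighbourhood a
{\bf Weinstein neighbourhood} if it pulls $\Omega$ back to the
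canonical form. Amerik and Verbitsky \cite{AV} constructed one for
every Lagrangian submanifold contractible to a point, and showed that
these submanifolds are projective spaces. They also observed that
variation of the fibers of a Lagrangian fibration is an obstruction.
Among the non-uniruled Lagrangian submanifolds, we show that the
fibers of fibrations without variation are the only ones left.

\subsection{Main results}

The first theorem applies to submanifolds of any dimension.

\begin{theorem}\label{A}
Let $M$ be a compact K\"ahler manifold with a holomorphic symplectic
form, and $X\subset M$ a projective submanifold with a tubular
neighbourhood. Then $-K_X$ is pseudoeffective. If $X$ is not
uniruled, some finite \'etale cover of $X$ is a product of a complex
torus and hyperk\"ahler manifolds.
\end{theorem}

In particular, a projective submanifold of positive Kodaira dimension
never has a tubular neighbourhood in $M$.

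A vector bundle on $X$ is {\bf almost nef} if it is nef on every
curve not contained in a certain countable union of proper
subvarieties. A Lagrangian fibration is {\bf isotrivial} if its
general fibers are pairwise isomorphic. Lagrangian submanifolds of
hyperk\"ahler manifolds are projective \cite{Ca}, so the next theorem
needs no projectivity assumption.

\begin{theorem}\label{B}
Let $X$ be a Lagrangian submanifold of a hyperk\"ahler manifold $M$.
If $X$ has a tubular neighbourhood, then $TX$ is almost nef.
If $X$ is not uniruled, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has a tubular neighbourhood.
\item[(ii)] $X$ has a Weinstein neighbourhood.
\item[(iii)] $X$ is a finite \'etale quotient of a complex torus, and
a set-theoretic fiber of an isotrivial Lagrangian fibration of $M$.
\end{enumerate}
\end{theorem}

The obstruction behind both theorems is obtained in Section
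\ref{S2}. Section \ref{S3} contains the proofs of Theorem \ref{A} and
of the almost nefness. The equivalences are proved in Section
\ref{S4}, using the deformation to the normal cone.

\begin{remark}
For uniruled $X$ we obtain necessary conditions only, and we do not
claim a classification. The conditions do exclude some Fano
Lagrangian submanifolds (Example \ref{ex}).
\end{remark}

\section{Positive directions in the normal bundle}\label{S2}

The aim of this section is to show that the positive directions of a
tubular neighbourhood pair trivially, under $\Omega$, with the
varieties over which they are positive. The principle that a germ
with positive normal bundle extends to a compact variety is familiar
from the algebraicity criteria of Bogomolov--McQuillan, Bost and
Campana--P\u{a}un; see \cite{CP}. We need a version in which the
target is only K\"ahler.

\subsection{Maps from a neighbourhood of a positive curve}

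We use three results of complex analysis.

\begin{itemize}
\item[(E1)] A meromorphic map from a Hartogs figure in $\C^2$ to a
compact K\"ahler manifold extends meromorphically to the bidisc
(Ivashkovich \cite{Iv}). Consequently, such maps extend locally
across any strictly pseudoconcave boundary point of a domain in a
surface.

\item[(E2)] A closed positive $(1,1)$-current on a surface extends,
as a closed positive current, across an isolated point (Harvey
\cite{Ha}). It also extends across a curve near which its mass is
finite (Skoda--El Mir, see \cite[III.2]{De}).

\item[(E3)] If a closed positive $(1,1)$-current $T$ on a compact
K\"ahler surface is smooth on an open set $V$, then
$\int_V T^2<\infty$. This is a special case of the finiteness of
non-pluripolar products \cite[Section 1]{BEGZ}.
\end{itemize}

\begin{theorem}\label{ext}
Let $A$ be a line bundle of positive degree on a smooth connected
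compact curve $C$, and $U\subset\Tot(A)$ a connected neighbourhood of
the zero section. Let $\psi:U\to M$ be a holomorphic map to a compact
K\"ahler manifold. Then $\psi^*\sigma=0$ for every holomorphic
$2$-form $\sigma$ on $M$.
\end{theorem}

\begin{proof}
Choose a Hermitian metric of positive curvature on $A$, and put
$U_r=\{a\in\Tot(A): |a|<r\}$. We may assume that $U$ is one of these
sets. Let $R=\Tot(A)\cup C_\infty$ be the ruled surface obtained by
adding the section at infinity. Write $A^\times$ for the complement
of the zero section in $\Tot(A)$.

\step{1} We extend $\psi$ meromorphically to $\Tot(A)$.

Locally $|a|^2=|w|^2e^{-h(z)}$ with $h$ strictly subharmonic. Hence
$|a|^{-2}$ is strictly plurisubharmonic on $A^\times$, and each $U_r$
has strictly pseudoconcave boundary.

Let $r_0$ be the supremum of the radii $r$ for which $\psi$ extends
meromorphically to $U_r$. By uniqueness, $\psi$ extends to $U_{r_0}$.
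Suppose that $r_0<\infty$. Identify $A^\times$ with
$\partial U_{r_0}\times(0,\infty)$ using the radius. By (E1), $\psi$
extends to finitely many sets $O_i\times(r_0-\delta,r_0+\delta)$,
where the $O_i$ form an open cover of $\partial U_{r_0}$. Every
component of an overlap meets $U_{r_0}$, so the extensions agree.
This contradicts the choice of $r_0$.

We keep the name $\psi$ for the extension. Its indeterminacy set $I$
is discrete in $\Tot(A)$.

\step{2} Let $\omega$ be a K\"ahler form on $M$. Then $T=\psi^*\omega$
is a closed positive current on $\Tot(A)$, with locally integrable
coefficients, smooth outside $I$. We show that its mass near
$C_\infty$ is finite.

For large $m$, choose $s_1,s_2\in H^0(C,A^m)$ without common zeros.
They define a proper map
\[
p=(s_1,s_2):\ A^\times\cup C_\infty=\Tot(A^{-1})\longrightarrow\C^2 .
\]
It satisfies $p^{-1}(0)=C_\infty$ and is finite over
$\C^2\setminus0$. By (E2), the current $p_*(T|_{A^\times})$ extends
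across $0$. It is therefore equal to $dd^cu$, with $u$
plurisubharmonic on $\C^2$.

Outside a proper analytic subset of $A^\times$, the map $p$ is a
covering and
\[
dd^c(u\circ p)=p^*p_*T\geq T.
\]
The current $T$ has no mass on that subset. Since $u\circ p$ is
plurisubharmonic near $C_\infty$, the mass of $T$ is finite there.

\step{3} By (E2), $T$ extends to a closed positive current on $R$.
By (E3), the integral of $\psi^*\omega^2$ over $\Tot(A)\setminus I$
is finite. Compactness of $M$ gives a constant $c$ such that
$\sigma\wedge\bar\sigma\leq c\,\omega^2$ on every complex $2$-plane
tangent to $M$. Thus the holomorphic $2$-form $\psi^*\sigma$ is
square integrable. It extends across $I$ and then across $C_\infty$
to a section of $K_R$. A ruled surface has no such section except
zero.
\end{proof}

\subsection{The obstruction}

In this subsection and in Section \ref{S3}, $(M,\Omega)$ is a compact
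K\"ahler holomorphically symplectic manifold, and $X\subset M$ is a
projective submanifold of positive dimension with a tubular
neighbourhood $\varphi$. The differential of $\varphi$ along the zero
section gives a holomorphic decomposition
\[
TM|_X=TX\oplus s(N),
\]
where $s:N\to TM|_X$ is injective. Define
\[
b:N\longrightarrow T^*X,\qquad b(v)=\Omega(s(v),\cdot)|_{TX}.
\]
For Lagrangian $X$, the map $b$ is an isomorphism.

We recall the duality theorem of \cite{BDPP}. A line bundle on a
projective manifold $W$ of dimension $d$ is pseudoeffective if and
only if its degree is nonnegative on all classes
$\nu_*(H_1\cdots H_{d-1})$. Here $\nu:W'\to W$ is a smooth projective
modification and the $H_i$ are very ample on $W'$. These classes are
called {\bf strongly movable}. The same paper shows that $W$ is
uniruled if and only if $K_W$ is not pseudoeffective.

\begin{proposition}\label{obs}
Let $f:W\to X$ be a morphism from a connected projective manifold,
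and $A\subset f^*N$ a line subbundle. If $A^{-1}$ is not
pseudoeffective, then the composition
\[
A\xrightarrow{\ b\ }f^*T^*X\longrightarrow T^*W
\]
is zero.
\end{proposition}

\begin{proof}
After modifying $W$, we can find very ample divisors with
$A\cdot H_1\cdots H_{d-1}>0$. Let $C$ be a smooth connected complete
intersection of members of the systems $|H_i|$. Composing
$\Tot(A|_C)\to\Tot(N)$ with $\varphi$ gives a map $\psi$ as in
Theorem \ref{ext}. Evaluate $\psi^*\Omega=0$ at a point $w$ of the
zero section, on $a\in A_w$ and $\tau\in T_wC$. We obtain
\[
0=\Omega(s(a),df(\tau))=b(a)(df(\tau)).
\]
Since the $H_i$ are very ample, the tangent directions of such curves
are Zariski dense among all tangent directions of $W$. The equality
therefore holds for every $\tau$.
\end{proof}

\section{Submanifolds with a tubular neighbourhood}\label{S3}

We now apply Proposition \ref{obs} to several choices of $W$.
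Throughout, $\PP(E)$ is the bundle of lines in $E$, and $\OO(-1)$ is
its tautological subbundle.

\subsection{The anticanonical class is pseudoeffective}

Fix a strongly movable class $\gamma$ on $X$, and compute degrees and
slopes of sheaves with respect to it. The degrees of the subsheaves
of a given torsion-free sheaf are bounded above, and
\begin{equation}\label{tensor}
\mu_{\max}((E\otimes F)^{**})=\mu_{\max}(E)+\mu_{\max}(F);
\end{equation}
see \cite{CPT} and \cite[Section 2]{CP}.

\begin{proposition}\label{psef}
The class $-K_X$ is pseudoeffective.
\end{proposition}

\begin{proof}
By adjunction, $K_X=\det N$. It suffices to prove that $\deg N\leq0$
for every $\gamma$ as above.

\step{1} Among the subsheaves of $N$ of maximal degree, choose one,
$P$, of minimal rank. We may assume that it is saturated. If $P=0$,
then $\deg N\leq 0$ and we are done.

Otherwise every subsheaf of $P$ of smaller rank has smaller degree.
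Hence every nonzero torsion-free quotient of $P$ has positive degree,
and $\mu_{\max}(P^*)<0$.

\step{2} Let $X^\circ$ be the open set where $P$ is a subbundle of
$N$. Its complement has codimension at least two. Let $W$ be a
resolution of the closure of $\PP(P|_{X^\circ})$ in $\PP(N)$, chosen
to be an isomorphism over $X^\circ$. We claim that $\OO(1)$ is not
pseudoeffective on $W$.

Suppose it is. Choose a line bundle $H$ on $X$ such that
$\OO(1)\otimes H$ is ample on $\PP(N)$. Then $\OO(k)\otimes H$ is big
on $W$ for every $k\geq1$. For some $m>0$, depending on $k$, we obtain
a nonzero section of $(\Sym^{mk}P^*)^{**}\otimes H^m$. By
\eqref{tensor},
\[
k\,\mu_{\max}(P^*)+H\cdot\gamma\geq0 .
\]
This is false for large $k$, proving the claim.

\step{3} The map $W\to X$ is a submersion over $X^\circ$, so
Proposition \ref{obs} gives $b(P)=0$. In other words, $s(P)$ lies in
the $\Omega$-orthogonal of $TX$. This orthogonal is isomorphic to
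$N^*$, so we obtain an injection $P\hookrightarrow N^*$.

Let $P'$ be the saturation of its image, and $Q\subset N$ the
annihilator of $P'$. Then $(N/Q)^*=P'$, and
\[
\deg Q=\deg N+\deg P'\geq\deg N+\deg P.
\]
By the choice of $P$, we have $\deg Q\leq\deg P$. Hence
$\deg N\leq0$.
\end{proof}

\subsection{Submanifolds which are not uniruled}

Suppose that $X$ is not uniruled. Both $K_X$ and $-K_X$ are then
pseudoeffective, so $K_X$ is numerically trivial. By the
Beauville--Bogomolov theorem \cite{Be}, $X$ has a finite \'etale
cover
\[
X'=A\times Y_1\times\dots\times Y_l .
\]
Here $A$ is an abelian variety. Each $Y_i$ is either hyperk\"ahler,
or a simply connected Calabi--Yau manifold of dimension at least
three without holomorphic $1$-forms and $2$-forms.

We use the following theorem of H\"oring and Peternell
\cite[Theorem 1.6]{HP}: if $Y$ is a projective manifold of either of
these two kinds, then $\OO(1)$ is not pseudoeffective on $\PP(T^*Y)$.

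\begin{lemma}\label{factor}
No summand $TY_i\subset TX'$ lies in the kernel of the pullback of
$\Omega$ to $X'$.
\end{lemma}

\begin{proof}
Suppose that $TY$ does, where $Y=Y_i$. Let $f:Y\to X$ be obtained by
fixing a point in each of the other factors. Then
\[
f^*TM=TY\oplus T'\oplus s(f^*N),
\]
where $T'$ comes from those factors.

Extend a covector $\zeta\in T^*Y$ by zero on the last two summands.
Write it as $\Omega(u+s(v),\cdot)$, with $u\in TY\oplus T'$ and
$v\in f^*N$. For $\tau\in TY$ we have $\Omega(u,\tau)=0$, and
therefore $b(v)(\tau)=\zeta(\tau)$. Thus $\zeta\mapsto v$ embeds
$T^*Y$ in $f^*N$, and its composition with $f^*N\to T^*Y$ is the
identity.

Apply Proposition \ref{obs} to $W=\PP(T^*Y)$ and the subbundle
$\OO(-1)$. The composition in that proposition is nonzero, so
$\OO(1)$ is pseudoeffective. This contradicts \cite{HP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
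The first assertion is Proposition \ref{psef}. By the K\"unneth
formula, the tangent bundle of a factor without holomorphic $1$-forms
and $2$-forms lies in the kernel of every holomorphic $2$-form on
$X'$. Lemma \ref{factor} excludes these factors.
\end{proof}

When $\Omega|_X=0$, Lemma \ref{factor} excludes all the $Y_i$.

\begin{corollary}\label{torus}
If $X$ is isotropic and not uniruled, it is a finite \'etale quotient
of an abelian variety. \qed
\end{corollary}

\subsection{Lagrangian submanifolds have almost nef tangent bundle}

\begin{proposition}\label{nef}
If $X$ is Lagrangian, then $\OO(1)$ is pseudoeffective on
$\PP(T^*X)$, and $TX$ is almost nef.
\end{proposition}

\begin{proof}
Put $n=\dim X$ and identify $N$ with $T^*X$ by $b$. The map
$\OO(-1)\to T^*\PP(T^*X)$ is the standard contact form. Its integral
submanifolds have dimension at most $n-1$. Apply Proposition
\ref{obs} to a resolution of an irreducible subvariety
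$Z\subset\PP(T^*X)$. It shows that $\OO(1)$ is pseudoeffective on
this resolution whenever $\dim Z\geq n$. Taking $Z=\PP(T^*X)$ gives
the first assertion.

The irreducible curves on which $\OO(1)$ is negative form countably
many irreducible families. Let $Z_j$ be the closure of the locus
swept out by the $j$-th family. A pseudoeffective bundle has
nonnegative degree on a covering family of curves, so
$\dim Z_j\leq n-1$. The images of the $Z_j$ are thus proper
subvarieties of $X$.

Let $C\subset X$ be a curve contained in none of these images. Then
$\OO(1)$ has nonnegative degree on every curve dominating $C$. It is
also positive on the fibers of $\PP(T^*X)\to X$. Hence $TX|_C$ is
nef.
\end{proof}

\begin{example}\label{ex}
By \cite{HLS}, $\OO(1)$ is not pseudoeffective on $\PP(T^*X)$ when
$X$ is a del Pezzo surface of degree at most $3$, or a smooth cubic
fourfold. Both occur as Lagrangian submanifolds. A del Pezzo surface
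embeds in the Hilbert square of its K3 double cover. A cubic fourfold
containing no plane embeds in the eightfold of \cite{LLSvS}. By
Proposition \ref{nef}, these Fano submanifolds have no tubular
neighbourhood.
\end{example}

\section{Weinstein neighbourhoods and isotrivial fibrations}\label{S4}

To finish the proof of Theorem \ref{B}, we need to make tubular
neighbourhoods symplectic, and to descend them along finite covers.
Both operations are easiest to perform on the Euler vector field.

\subsection{Euler-like vector fields and the normal cone}

In this subsection $M$ is any complex manifold, and $X$ is a compact
submanifold with ideal sheaf $J$.

\begin{definition}
A holomorphic vector field $Z$ defined near $X$ is {\bf Euler-like}
if it vanishes on $X$ and $Zg-g\in J^2$ for all $g\in J$.
\end{definition}

The first part of the next lemma is the holomorphic form of a theorem
of Bursztyn, Lima and Meinrenken \cite{BLM}. Its proof follows Haj
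Saeedi Sadegh and Higson \cite{HH}. The second part uses the
symplectic form on the deformation to the normal cone constructed in
\cite[Section 4]{AV}.

\begin{lemma}\label{euler}
An Euler-like vector field $Z$ determines a tubular neighbourhood of
$X$. If $X$ is Lagrangian for a holomorphic symplectic form $\Omega$
and $L_Z\Omega=\Omega$, this is a Weinstein neighbourhood.
\end{lemma}

\begin{proof}
Shrink $M$ so that $Z$ is defined everywhere. Let $\mathcal M\to\C$
be the deformation to the normal cone. It equals $M\times\C^*$ over
$t\neq0$, and its fiber over $0$ is $\Tot(N)$. Local coordinates
$(x,y)$ with $X=\{y=0\}$ give coordinates $(x,\eta,t)$ on
$\mathcal M$, where $y=t\eta$.

\step{1} Write
$Z=\sum a_i\partial_{x_i}+\sum(y_j+c_j)\partial_{y_j}$, with
$a_i\in J$ and $c_j\in J^2$. In the new coordinates, the vector field
$\partial_t+t^{-1}Z$ on $M\times\C^*$ becomes
\[
\partial_t+\sum_i t^{-1}a_i(x,t\eta)\,\partial_{x_i}
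+\sum_j t^{-2}c_j(x,t\eta)\,\partial_{\eta_j}.
\]
It is holomorphic on $\mathcal M$ and equals $\partial_t$ along
$X\times\C$. Since $X$ is compact, its flow is defined up to time $1$
near the zero section of the central fiber. The time $1$ map is a
tubular neighbourhood.

\step{2} In the Lagrangian case, choose the coordinates so that
$\Omega=\sum dy_i\wedge dx_i$. As a form on the fibers,
$t^{-1}\Omega=\sum d\eta_i\wedge dx_i$. It therefore extends to
$\mathcal M$, and on the central fiber it is the canonical form of
$T^*X$. Its derivative along the flow is
$-t^{-2}\Omega+t^{-2}L_Z\Omega=0$. Hence the time $1$ map is
symplectic.
\end{proof}

The following is the holomorphic counterpart of the argument of
\cite{Me} for Weinstein's theorem.

\begin{corollary}\label{wein}
A compact Lagrangian submanifold with a tubular neighbourhood has a
Weinstein neighbourhood.
\end{corollary}

\begin{proof}
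Work in a small disc bundle in $N$, with Euler vector field $E$, base
coordinates $x$ and linear fiber coordinates $y$. Expand
$\Omega=\sum\Omega_k$, where $L_E\Omega_k=k\Omega_k$. Each $\Omega_k$
is closed, and $\Omega_0=0$ because $\Omega|_X=0$. The holomorphic
form
\[
\lambda=\sum_{k\geq1}k^{-1}\iota_E\Omega_k
\]
therefore satisfies $d\lambda=\Omega$. Define $Z$ by
$\iota_Z\Omega=\lambda$, so that $L_Z\Omega=\Omega$.

All terms of $\iota_{Z-E}\Omega=\lambda-\iota_E\Omega$ have weight at
least two. Thus its $dy$-coefficients lie in $J$, and its
$dx$-coefficients lie in $J^2$. Since $X$ is Lagrangian, the Poisson
brackets $\{y_i,y_j\}$ lie in $J$. It follows that $(Z-E)x_i\in J$
and $(Z-E)y_j\in J^2$. So $Z$ is Euler-like, and Lemma \ref{euler}
applies.
\end{proof}

\begin{corollary}\label{descent}
Let $U'\to U$ be a finite Galois \'etale cover of a neighbourhood of
$X$. If the preimage of $X$ has a tubular neighbourhood, so does $X$.
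\end{corollary}

\begin{proof}
Average the Euler field over the Galois group. The result is
Euler-like and descends to a neighbourhood of $X$. Apply Lemma
\ref{euler}.
\end{proof}

Linearization under finite \'etale covers is also studied in
\cite{Wu}.

\subsection{Proof of Theorem \ref{B}}

We need three facts about Lagrangian submanifolds. Put $\dim M=2n$.

\begin{itemize}
\item[(L1)] A Lagrangian torus in a hyperk\"ahler manifold is a fiber
of a Lagrangian fibration $\pi:M\to B$, with connected fibers and
normal projective base \cite{GLR,HW,Ma2}.

\item[(L2)] All fibers of such a fibration have dimension $n$
\cite{Ma1}.

\item[(L3)] The deformations of a compact K\"ahler Lagrangian
submanifold inside a holomorphically symplectic manifold are
unobstructed \cite{Vo,Ra}. The proof, by $T^1$-lifting for the sheaf
of $1$-forms, involves only a neighbourhood of the submanifold.
\end{itemize}

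The almost nefness is Proposition \ref{nef}. Conditions (i) and (ii)
are equivalent by Corollary \ref{wein}.

\step{1} Assume (ii). By Corollary \ref{torus}, $X=A/G$, where $A$ is
an abelian variety and $G$ is a finite group acting freely. Dividing
$A$ by the translations in $G$, we may assume that $G$ acts
faithfully on $V=H^0(A,\Omega^1_A)$. We have $T^*X=(A\times V)/G$.
Hence $X$ has a neighbourhood symplectomorphic to
\[
U=(A\times D)/G,
\]
where $D\subset V$ is a small $G$-invariant ball.

Let $A_v\subset M$ be the image of $A\times\{v\}$. When $v$ has
trivial stabilizer, $A_v$ is a Lagrangian torus isomorphic to $A$.
Choose one such $v$, and let $\pi:M\to B$ be the fibration given by
(L1).

The maps $A\to A_v\to B$, for $v\in D$, are all homotopic, and one of
them is constant. Each of them thus pulls an ample class back to
zero, and is constant too. Therefore $\pi|_U$ factors through a
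holomorphic map $D/G\to B$. By (L2), this map has discrete fibers.
So each $A_v$ is open and closed in a fiber of $\pi$, and by
connectedness it is the whole fiber. This applies in particular to
$X=A_0$.

The smooth fibers over a nonempty open subset of $B$ are isomorphic
to $A$. A marked family of tori has a holomorphic period map, and
each isomorphism class gives only countably many periods. The period
map of $\pi$ is therefore constant on an open set, hence everywhere.
Thus $\pi$ is isotrivial, proving (iii).

\step{2} Assume (iii), and write $X=A/G$ with $G$ acting freely on a
torus $A$. Choose a neighbourhood $U$ which deformation retracts onto
$X$ and is mapped by $\pi$ into a Stein open subset of $B$. The cover
$A\to X$ extends to a Galois cover $U'\to U$.

The torus $A\subset U'$ is Lagrangian, and its normal bundle is
trivial. By (L3), it moves in a family over a ball $\Delta$ of
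dimension $n$, with tangent space $H^0(A,N_{A/U'})$. The evaluation
map of this family is a local isomorphism along $A$. After shrinking
$\Delta$, we get a neighbourhood $U''$ of $A$ and a proper
submersion $q:U''\to\Delta$ with central fiber $A$. Its fibers are
tori.

Each fiber of $q$ is compact and connected, so it maps to a point of
$B$. A general one is therefore a finite \'etale cover of a general
fiber of $\pi$. Since $\pi$ is isotrivial, these covers fall into
countably many isomorphism classes. As in Step 1, the period map of
$q$ is constant, so all fibers of $q$ are isomorphic.

By the Fischer--Grauert theorem \cite{FG}, a proper holomorphic
submersion with isomorphic fibers is locally trivial. Hence $A$ has
a tubular neighbourhood in $U'$. Corollary \ref{descent} gives one
for $X$, proving (i). \qed

\begin{remark}
The map $D/G\to B$ in Step 1 is an injective map of normal spaces of
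the same dimension, hence an open embedding. If $B$ is smooth, $G$ is
therefore generated by reflections. A nontrivial reflection produces
multiple fibers in codimension one. The recent preprints \cite{OA}
and \cite{KV} assert, respectively, that the base of a projective
Lagrangian fibration is a projective space, and that such multiple
fibers do not occur. Where they apply, $G$ is trivial, and (iii) says
simply that $X$ is a smooth fiber of an isotrivial Lagrangian
fibration. The proofs above do not use these preprints.
\end{remark}

\end{document}
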